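\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Ev}{Ev}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\res}{res}
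\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Sha}{Sha}

\title{The points of $X_{E_3}(7)$ over $\Q$ and over infinite radical extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Furio and Lombardo conjectured that the twist $X_{E_3}(7)$ of the Klein quartic has exactly four rational points. Tho proved this under the hypothesis that its Jacobian has rank at most $3$. We remove the hypothesis. We then show that the curve has the same four points, and its Jacobian the same Mordell--Weil group $\Z^3$, over the infinite extension $\Q(\sqrt3,\sqrt[4]3,\sqrt[8]3,\dots)$. The same holds over a family of towers attached to a set of primes of density $5/48$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The result}
Let $E$ be the elliptic curve $y^2=x^3-x^2-16x+29$, called $E_3$ in \cite{FL}. It has conductor $392$ and $j(E)=2^8\cdot7^2$. The modular curve $C=X_E(7)$ classifies elliptic curves with a symplectic isomorphism from $E[7]$ to their $7$-torsion. By \cite[Corollary~5.7]{FL} it is the plane quartic
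\begin{equation}\label{eq:C}
x^4+3x^3y-3x^2yz-3x^2z^2+6xy^3-6xy^2z+3xyz^2-2xz^3+4y^4+2y^3z-5yz^3=0 .
\end{equation}
Let $J$ be its Jacobian, and put
\[
\mathcal P=\{[0:0:1],\ [1:1:1],\ [2:0:1],\ [-1:0:1]\}\subset C(\Q).
\]
Furio and Lombardo conjectured that $C(\Q)=\mathcal P$ \cite[Conjecture~1.6]{FL}. Tho \cite{Tho} proved this assuming $\rk J(\Q)\le3$.

Let $\Sigma$ be the set of primes $\ell\nmid14$ whose Frobenius has order $7$ in $\mathrm{PGL}(E[7])$. It has density $1/7$ and contains $11$, $29$ and $79$ (see the residue degrees in \cite[Appendix~A]{Tho}). We write $(\ ,\ )_2$ for the Hilbert symbol of $\Q_2$.

\begin{definition}\label{def:adm}
A \emph{tower} is a finite or infinite chain $\Q=L_0\subset L_1\subset L_2\subset\cdots$ with $[L_{n+1}:L_n]=2$. Let $\Delta_n$ be the discriminant of $L_n$, and let $q\nmid14$ be a prime. The tower is \emph{$q$-admissible} if, for every $n\ge1$:
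\begin{enumerate}[label=(\roman*)]
\item $L_n$ is unramified at all primes outside $\{2,7,q\}\cup\Sigma$;
\item $v_q(\Delta_n)$ is odd;
\item $(10,\Delta_n)_2=-1$.
\end{enumerate}
\end{definition}

\begin{maintheorem}
\leavevmode
\begin{enumerate}
\item We have $J(\Q)\cong\Z^3$, $\Sha(J/\Q)[2]=0$ and $C(\Q)=\mathcal P$.
\item There is a set $\cQ$ of primes, containing $3$ and of density $5/48$, with the following property. If $L=\bigcup_nL_n$ is the union of a $q$-admissible tower with $q\in\cQ$, then
\[
C(L)=\mathcal P,\qquad J(L)=J(\Q),\qquad \Sha(J/L_n)[2]=0\quad\text{for all }n.
\]
\end{enumerate}
\end{maintheorem}

The set $\cQ$ is given by a Chebotarev condition (Definition~\ref{def:usable}). Condition (iii) cannot be dropped: the fields $\Q(\sqrt{-6})$ and $\Q(\sqrt{609})$ satisfy (i) and (ii) with $q=3$, and $C$ has new points over both (\S\ref{subsec:sharp}).

\begin{corollary}\label{cor:radical}
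Let $q\in\cQ$. Let $d$ be an integer whose prime factors lie in $\{2,7,q\}\cup\Sigma$, such that $v_q(d)$ is odd and $(10,d)_2=-1$. Then, for any compatible choice of roots,
\[
C\bigl(\Q(d^{1/2},d^{1/4},d^{1/8},\dots)\bigr)=\mathcal P .
\]
This applies to $d=\pm3,\pm21,\pm66$. For every $q\in\cQ$ it applies to $d=q$ if $q\equiv\pm3\pmod 8$, and to $d=2q$ otherwise.
\end{corollary}

Part (1) also frees Tho's application to a generalised Fermat equation from the rank hypothesis.

\begin{corollary}\label{cor:fermat}
Let $(a,b,c)$ be a primitive solution of $a^2+196b^3=27c^7$ with $\gcd(c,42ab)=1$ and $v_3(a)\notin\{1,2\}$. Then $(a,b,c)=(\pm13,-1,-1)$.
\end{corollary}

\subsection{Why the towers are hard}
Faltings' theorem does not apply to fields of infinite degree. To our knowledge, even the finiteness of $C(L)$ was unknown for the fields of Corollary~\ref{cor:radical}. There are two specific obstacles.
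\begin{enumerate}[label=(\alph*)]
\item The rank of $J(\Q)$ is $3$, so criteria that start from a trivial Selmer group are not available.
\item The prime $2$ does not split at any step, and $J$ has bad reduction there. So the local condition at $2$ changes at every step and must be followed exactly.
\end{enumerate}

\subsection{The idea in one paragraph}
The Galois module $J[2]$ is built from the eight subgroups of order $7$ of $E[7]$, and it has no cohomology at $7$ or at $\infty$. So the $2$-Selmer group is cut out by a condition at $2$ alone, inside a space of dimension $4$. One explicit element of an octic field violates this condition, which bounds the rank by $3$. At each step of an admissible tower, the local norm cokernels of $J$ have total dimension $3$: two dimensions come from $2$ and one from $q$. We show that $J(\Q)/2J(\Q)$ maps isomorphically onto their sum. Global reciprocity then prevents the Selmer group from growing.

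\subsection{Plan of the paper}
\begin{itemize}
\item Section~\ref{sec:history} discusses earlier work, and Section~\ref{sec:overview} outlines the proof.
\item Section~\ref{sec:octic} describes the octic field and $J[2]$.
\item Section~\ref{sec:local} determines the local conditions at $2$.
\item Section~\ref{sec:selmer} computes the Selmer group over $\Q$.
\item Section~\ref{sec:tower} climbs the towers, and Section~\ref{sec:proof} concludes.
\item Section~\ref{sec:remarks} records the limits of the result.
\end{itemize}

\subsection*{What is quoted and what is computed}
No conjecture is assumed. We use the following three results of Tho, whose proofs are computer-assisted.
\begin{enumerate}[label=(T\arabic*)]
\item The fibre of $X_{\rm ns}^+(7)\to X(1)$ above $j(E)$ is a single point. Its residue field $F$, of degree $21$, has class number $1$ \cite[Proposition~4.1]{Tho}. This class number is certified there without the Generalised Riemann Hypothesis.
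\item The curve $C$ has good reduction outside $\{2,7\}$, and $\rk J(\Q)\ge3$ \cite[Lemma~4.4 and Proposition~5.1(4)]{Tho}.
\item If $\rk J(\Q)\le3$, then $C(\Q)=\mathcal P$ \cite[Theorem~10.1]{Tho}.
\end{enumerate}
Statements (T1) and (T2) are proved there without the rank hypothesis. We use (T3) only in Section~\ref{sec:proof}. The new calculations in this paper can all be done by hand.

\section{History of the problem and origin of the methods}\label{sec:history}

\subsection{The curve $X_{E_3}(7)$}
Furio and Lombardo \cite{FL} reduced the classification of $7$-adic Galois images of non-CM elliptic curves over $\Q$ to the determination of $C(\Q)$. They report that $J(\Q)$ has rank $3$, as the result of a computer descent \cite[Remark~6.3]{FL}. Tho points out that this computation is not stated to be independent of the Generalised Riemann Hypothesis. He therefore takes the upper bound as a hypothesis, and finds $C(\Q)$ using $p$-adic heights on an elliptic quotient over $F$.

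Arango-Pi\~neros and Zureick-Brown \cite{APZB} then completed the $7$-adic classification unconditionally, by a Kummer descent that does not determine $C(\Q)$. They also report that Karabiyik has announced a proof of the conjecture by quadratic Chabauty over a field of degree $21$. We have not seen that proof.

\subsection{Descent on twists of the Klein quartic}
The use of the eight triangles of Weierstrass points, and of the associated octic algebra, for $2$-descent is due to Poonen, Schaefer and Stoll \cite{PSS}. The classical facts about the Klein quartic that we need are in Elkies' survey \cite{Elkies}. Lemma~\ref{lem:isotropic} is an explicit instance of the quadratic form on Galois cohomology studied by Poonen and Rains \cite{PR}.

\subsection{Points in towers}
The control of Mordell--Weil groups by local norm indices goes back to Mazur \cite{Mazur} and, for quadratic extensions, to Kramer \cite{Kramer}. Mazur and Rubin \cite{MR10,MR18} use ramification at well-chosen primes to construct extensions over which a variety gains no points. Proposition~\ref{prop:step} is a version of these arguments. Ranks of elliptic curves in Kummer towers are studied by Iwasawa theory in \cite{DD}. Ray \cite{Ray} gives a criterion for a curve whose Jacobian has rank $0$ to gain no points in a cyclotomic tower.

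\subsection{What is new here}
The value $3$ of the rank is the one reported in \cite{FL}. We give an unconditional proof of it, which also locates the Selmer group inside $H^1(\Q_2,J[2])$. This extra information leads to part (2) of the Main Theorem, for which we know of no earlier counterpart for this curve.

\section{Overview of the proof}\label{sec:overview}
\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=*]
\item \emph{The module.} Over $\Q(\sqrt{-7})$, complex multiplication splits $J[2]$ as $V\oplus W$. Elements of the octic field with square norm give classes in $H^1(\Q,J[2])$.
\item \emph{The local condition.} Over any tower of quadratic extensions of $\Q_2$, the $W$-part of the Kummer image is spanned by one fixed class $e$. This determines the Kummer image and the norm cokernels.
\item \emph{The Selmer group.} We compute the $W$-parts of two explicit global classes. The first gives the rank bound and the number $10$ in Definition~\ref{def:adm}. The second is needed for the prime $3$.
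\item \emph{Induction.} We show that the Selmer group is unchanged at each step of an admissible tower.
\end{enumerate}

We use the following forms of Tate duality \cite[Chapter~I]{Milne}. For a local field $k$, the Weil pairing induces a perfect pairing $\langle\ ,\ \rangle$ on $H^1(k,J[2])$ with values in $\F_2$. Restriction and corestriction are adjoint for it. The Kummer image $\cL_k\cong J(k)/2J(k)$ is its own orthogonal complement. The local pairings of two global classes have sum zero. Finally, the classes over $\Q$ unramified outside $S=\{2,7,\infty\}$ have image in $\bigoplus_{v\in S}H^1(\Q_v,J[2])$ equal to its own orthogonal complement.

\section{The octic field and the $2$-torsion}\label{sec:octic}

Put $K=\Q(\sqrt{-7})$ and $\Gamma=\mathrm{PGL}(E[7])$, and let $G\cong\mathrm{PSL}_2(\F_7)$ be the subgroup of index $2$ in $\Gamma$. Let $\rho\colon G_\Q\to\Gamma$ be the projective representation, and $M$ the fixed field of its kernel. Since the determinant of $E[7]$ is the cyclotomic character, $\rho^{-1}(G)=G_K$. Let $\Omega$ be the set of the eight subgroups of order $7$ of $E[7]$.

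\subsection{The field}
In the usual coordinate $t$ on $X_0(7)$ one has
\[
j-1728=(t^4+14t^3+63t^2+70t-7)^2/t .
\]
Now $j(E)-1728=104^2$. So on the fibre above $j(E)$, the coordinate $t$ is the square of $s=(t^4+14t^3+63t^2+70t-7)/104$. Hence the \'etale algebra of the Galois set $\Omega$ is
\[
A=\Q[s]/(f),\qquad f=s^8+14s^6+63s^4+70s^2-104s-7 .
\]
We work with the elements
\[
\pi=\tfrac12(s^2-s+5),\qquad \epsilon_+=\tfrac12(s^2+s+7),\qquad\epsilon_-=\tfrac12(s^2-s+7)=1+\pi .
\]
The remainders of $f$ modulo these three quadratics are $32(4-3s)$, $-112(s+1)$ and $-16(6s+7)$. Therefore
\begin{equation}\label{eq:norms}
N_{A/\Q}(\pi)=14^2,\qquad N_{A/\Q}(\epsilon_\pm)=7^3,
\end{equation}
and the three elements are units outside $\{2,7\}$. Expanding $f/16$ in powers of $\pi$ gives the relation
\begin{equation}\label{eq:rel}
\pi^4-10\pi^2+6\pi+8+2s(\pi^3-\pi^2-2\pi-3)=0 .
\end{equation}

Put $A_2=A\otimes\Q_2$ and $h(T)=T^4+2T^3-2T^2+2T-2$.

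\begin{lemma}\label{lem:A2}
The algebra $A_2$ is a field with uniformiser $\pi$, totally ramified of degree $4$ over the unramified quadratic extension $U$ of $\Q_2$. Moreover:
\begin{enumerate}
\item $\Tr_{U/\Q_2}N_{A_2/U}(\pi)\equiv2\pmod{16}$.
\item There are a primitive cube root of unity $\omega\in U$ and a root $Y\in A_2$ of $h$ such that $X=\pi/\omega$ satisfies
\[
s\equiv-\omega+2\pi,\qquad X\equiv Y+2\omega(Y+Y^2)\pmod4 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Every $2$-adic root $s$ of $f$ is a unit. By \eqref{eq:rel}, $\pi$ is a root of a monic quartic whose other coefficients are divisible by $2$ and whose constant term $8-6s$ is $2$ times a unit. So $\pi^4/2$ is a unit. Also $s^2+s+1\equiv0\pmod2$, so the residue field contains $\F_4$. This proves the first assertion. The ring of integers of $A_2$ is $\cO=\cO_U[\pi]$.

(1) We have $(2s-1)^2=-19+8\pi$. So for a suitable square root $\delta\in U$ of $-19$,
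\begin{equation}\label{eq:2s}
2s\equiv1+\delta+4\pi/\delta+8\pi^2\pmod{16}.
\end{equation}
Substitute this into \eqref{eq:rel}, and use $\pi^4\in2\cO$ and $\delta\equiv1\pmod2$. The result has the form
\[
5\pi^4+c_3\pi^3+c_2\pi^2+c_1\pi+(5-3\delta)\equiv0\pmod{16},\qquad c_i\in\cO_U .
\]
Multiply by $5$, and note that $25\pi^4\equiv\pi^4\pmod{16}$. Since $1,\pi,\pi^2,\pi^3$ is a basis of $\cO$ over $\cO_U$, we obtain the minimal polynomial of $\pi$ over $U$ modulo $16$. Thus $N_{A_2/U}(\pi)\equiv25-15\delta$, whose trace is $50\equiv2\pmod{16}$.

(2) Since $-19\equiv-3\pmod{16}$, we can choose $\omega$ with $1+\delta\equiv-2\omega\pmod8$. Then \eqref{eq:2s} gives $2s\equiv-2\omega+4\pi\pmod8$, and \eqref{eq:rel} becomes
\[
\pi^4+(4-2\omega)\pi^3+(2\omega-2)\pi^2+(2+4\omega)\pi+6\omega\equiv0\pmod8 .
\]
In terms of $X$ this reads $h(X)\equiv4\omega(X+X^2+X^3)\pmod8$. Also $h'(X)\equiv2(1+X^2)\pmod4$. Normalise the valuation by $v(\pi)=1$, so that $v(h(X))=9$ and $v(h'(X))=4$. Hensel's lemma gives a root $Y$ of $h$ with $v(X-Y)=5$. The terms of degree at least $2$ in the Taylor expansion of $h(X)$ at $Y$ have valuation at least $14$. Hence
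\[
X-Y\equiv2\omega Y\,\frac{1+Y+Y^2}{1+Y^2}\equiv2\omega(Y+Y^2)\pmod 4.\qedhere
\]
\end{proof}

Put $B=\Q_2(Y)$. It is a totally ramified quartic field with different $(2)$, and $A_2=B(\omega)$.

\begin{lemma}\label{lem:decomp}
\leavevmode
\begin{enumerate}
\item The group $D=\rho(G_{\Q_2})$ is contained in $G$ and isomorphic to $S_4$. Its subgroup $A_4$ has two orbits $\Omega_+,\Omega_-$ on $\Omega$, each of size $4$.
\item The group $\rho(G_{\Q_7})$ contains an element of order $7$, and $\rho$ is surjective.
\item The element $\rho(\Frob_3)$ has order $8$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) As $-7$ is a square in $\Q_2$, we have $D\subset G$. As $A_2$ is a field, $8$ divides $\#D$. The cubic $h(Y+T)/T$ is monic, and its three other coefficients have valuation $4$. So its roots have valuation $4/3$, and $3$ divides $\#D$. Since $D$ is solvable, it is a subgroup of order $24$ of $G$, hence isomorphic to $S_4$. The subgroup $A_4$ corresponds to $U$, and its orbits correspond to the two embeddings of $U$.

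(2) We have
\[
f(T-1)=T^8-8T^7+42T^6-140T^5+343T^4-588T^3+686T^2-588T+245 .
\]
Its $7$-adic Newton polygon has a side from $(0,2)$ to $(7,0)$. This gives the element of order $7$. Together with (1), it shows that the image of $\rho$ contains $G$. The image is not contained in $G$, since $K\neq\Q$.

(3) Counting points gives $a_3(E)=-1$. The polynomial $T^2+T+3$ is irreducible modulo $7$, and $3$ is not a square modulo $7$. So $\rho(\Frob_3)$ lies in a cyclic group of order $8$ but not in $G$, and it generates that group.
\end{proof}

\subsection{The $2$-torsion}
Over $\overline\Q$, the curve $C$ is the Klein quartic $x^3y+y^3z+z^3x=0$ with automorphism group $G$. The Galois group acts on $G$ by conjugation through $\rho$. The regular differentials form an irreducible representation of $G$, in which involutions have trace $-1$ and elements of order $7$ have eigenvalues $\zeta_7,\zeta_7^2,\zeta_7^4$ for a primitive seventh root of unity $\zeta_7$ \cite{Elkies}.

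Fix an embedding $K\subset\Q_2$. Let $\alpha,\bar\alpha\in K$ be the roots of $T^2+T+2$, labelled so that $\bar\alpha$ is a $2$-adic unit. If $g\in G$ has order $7$, then $g+g^2+g^4$ acts on differentials as one of the scalars $\alpha,\bar\alpha$. So $\Z[\alpha]$ acts on $J$, through the group ring of $G$, by endomorphisms that are defined over $K$ and commute with $G$. Since $\alpha\bar\alpha=2$ and $\alpha+\bar\alpha=-1$,
\[
J[2]=V\oplus W,\qquad V=J[\alpha],\quad W=J[\bar\alpha].
\]
Elements of $G_\Q\setminus G_K$ exchange $V$ and $W$, so both have dimension $3$. We write $x=x_V+x_W$, both for points and for cohomology classes over fields containing $K$.

The endomorphism $1+g+\dots+g^6$ is zero, so $g$ fixes no nonzero point of $J[2]$. As $G$ is simple of order $168$, it maps isomorphically onto $\mathrm{GL}(V)$ and onto $\mathrm{GL}(W)$. So $V$ and $W$ are absolutely simple $G$-modules. They are not isomorphic, because $\alpha$ acts on them as $0$ and $1$. The Weil pairing $e_2$, with values in $\F_2$, vanishes on each of them, since they are simple of odd dimension. Therefore $Q(x)=e_2(x_V,x_W)$ is a quadratic form with polar form $e_2$. It is invariant under $G$ and $G_\Q$.

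For a finite set $Z$, let $\Ev(Z)$ be the group of subsets of even size under symmetric difference. The description of $J[2]$ in the next lemma comes from \cite{PSS}; we include a proof.

\begin{lemma}\label{lem:module}
\leavevmode
\begin{enumerate}
\item There is an isomorphism $\Ev(\Omega)/\langle\Omega\rangle\cong J[2]$ compatible with $G$ and $G_\Q$. No two-element subset maps into $V$.
\item There is a point of $J(\Q)$ whose Kummer class $c\in H^1(\Q,J[2])$ has the following property: $c_W$ is the class of a $W$-torsor whose underlying $G_K$-set is $\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each $i\in\Omega$ is fixed by a unique subgroup of order $7$ of $G$. Let $T_i$ be the divisor of fixed points of this subgroup on $C$. In Klein's model we may take $T_i$ to be the three coordinate vertices, and then $xyz$ cuts out $4T_i$. So $2T_i-K_C$ is a theta characteristic, where $K_C$ is the canonical class.

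Theta characteristics correspond naturally to quadratic forms with polar form $e_2$ \cite{Mumford}. So $Q$ gives a $G$-invariant theta characteristic $\theta$. The difference $2T_i-K_C-\theta$ is a point of $J[2]$ fixed by an element of order $7$, so it is zero. Hence $2T_i\sim2T_j$ for all $i,j$. On the other hand, the three points of $T_i$ are not collinear, so $T_i\not\sim T_j$ for $i\ne j$.

Thus $\{i,j\}\mapsto[T_i-T_j]$ defines a nonzero map $\Ev(\Omega)\to J[2]$, equivariant for $G$ and $G_\Q$. Its image cannot be $V$ or $W$, so it is surjective. Its kernel is a $G$-stable line, which must be $\langle\Omega\rangle$. If one two-element subset mapped into $V$, then all would, since $G$ is $2$-transitive on $\Omega$. This would contradict surjectivity, and (1) follows.

For (2), let $b=[0:0:1]$. The point $[2T_i-6b]$ does not depend on $i$, so it is rational. Its halves $[T_i-3b]$ are pairwise incongruent modulo $V$, by (1). So the torsor of all its halves, taken modulo $V$, is $\Omega$.
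\end{proof}

In particular, $G_\Q$ acts on $J[2]$ through $\rho$, and $J[2]$ is a simple $\Gamma$-module with endomorphism ring $\F_2$.

\begin{lemma}\label{lem:torsion}
If $L$ is a number field with solvable Galois closure, then $J(L)$ is torsion-free.
\end{lemma}
\begin{proof}
Let $\ell$ be a prime. For $\sigma\in G_K$, the operator $\rho(\sigma)^{-1}\sigma$ on the $\ell$-adic Tate module commutes with $G$, and it depends multiplicatively on $\sigma$. The commutant of $G$ is commutative, because $H^1(C,\mathbb C)$ is the sum of two distinct irreducible representations. So the Galois group of $K^{\rm ab}$ acts on the torsion of $J$ through $\rho$.

Since $G$ is perfect, the absolute Galois group of $LK^{\rm ab}$ maps onto $G$. So a torsion point of $J(L)$ is fixed by $G$. The sum of the elements of a subgroup of order $7$, or of a Klein four-group, acts as zero on differentials and hence on $J$. So the point is killed by $7$ and by $4$.
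\end{proof}

\subsection{Explicit classes}
Let $k\supset\Q$ be a field, $\gamma\in(A\otimes k)^\times$ and $n\in k^\times$, with $N(\gamma)=n^2$. Let $\gamma_i$, for $i\in\Omega$, be the conjugates of $\gamma$. The families of square roots $(\sqrt{\gamma_i})_i$ with product $n$ form a torsor under $\Ev(\Omega)$. We denote its class in $H^1(k,J[2])$ by $[\gamma,n]$. Clearly $[\gamma w^2,nN(w)]=[\gamma,n]$. By \eqref{eq:norms} we have two classes
\[
\zeta=[\pi,14],\qquad\xi=[\epsilon_+\epsilon_-,343]
\]
in $H^1(\Q,J[2])$, both unramified outside $\{2,7,\infty\}$.

\section{The local conditions at $2$}\label{sec:local}

In this section $k$ is obtained from $\Q_2$ by a finite chain of quadratic extensions. Since $A_4$ has no subgroup of index $2$, the group $\rho(G_k)$ contains $A_4$. For the same reason, a class $\{S,\Omega\setminus S\}$ can be fixed by $A_4$ only if $S$ is a union of orbits. Hence
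\[
J[2](k)=J[2]^{A_4}=\{0,\varepsilon\},\qquad\text{where $\varepsilon$ is the class of }\Omega_+ .
\]
The map $\phi(S)=\#(S\cap\Omega_+)\bmod2$ is a nonzero $A_4$-invariant linear form on $J[2]$. So it equals $e_2(\,\cdot\,,\varepsilon)$. We also write $\phi$ for the induced map $H^1(k,J[2])\to k^\times/k^{\times2}$. For $a\in k^\times$, let $a\otimes\varepsilon$ be the image of $a$ under $H^1(k,\langle\varepsilon\rangle)\to H^1(k,J[2])$. Then
\begin{equation}\label{eq:hilbert}
(-1)^{\langle x,\,a\otimes\varepsilon\rangle}=(\phi(x),a)_k ,
\end{equation}
where the right-hand side is the Hilbert symbol of $k$. Let $e\in H^1(k,W)$ be the restriction of $c_W$, and let $e^\perp$ be its annihilator in $H^1(k,V)$.

\begin{proposition}\label{prop:local}
\leavevmode
\begin{enumerate}
\item We have $\varepsilon\in W$, $e\ne0$ and $\cL_k=e^\perp\oplus\langle e\rangle$.
\item If $k'=k(\sqrt a)$ is a quadratic extension, then $x\mapsto\bigl(x_W,(\phi(x),a)_k\bigr)$ induces an isomorphism
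\[
J(k)/N_{k'/k}J(k')\ \longrightarrow\ \langle e\rangle\times\{\pm1\}.
\]
\item The space $H^1(\Q_2,W)$ has dimension $4$. It is the direct sum of $\langle e\rangle$ and the image of $a\mapsto a\otimes\varepsilon$, and this map is injective on $\Q_2^\times/\Q_2^{\times2}$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The group $A_4$ has no fixed point on $\Omega$, so $e\ne0$ by Lemma~\ref{lem:module}(2). The subspace $\cL_k$ is stable under $\alpha$. So it is the sum of its $V$-part and its $W$-part, and the $W$-part is isomorphic to $J(k)/\bar\alpha J(k)$.

The endomorphism $\bar\alpha$ acts on the Lie algebra as a unit scalar. So it is bijective on a subgroup of finite index of $J(k)$, and $J(k)/\bar\alpha J(k)$ has the same order as $W(k)$. This order is at most $2$. Since the $W$-part contains $e$, it equals $\langle e\rangle$, and $\varepsilon\in W$. The $V$-part is $e^\perp$ because $\cL_k=\cL_k^\perp$.

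(2) The norm group contains $2J(k)$, and its image in $\cL_k$ is $\cor(\cL_{k'})$. Apply (1) over $k'$. On the $W$-part we get $\cor(\res e)=2e=0$. On the $V$-part, $\cor(e^\perp)$ is the annihilator of $\res^{-1}\langle e\rangle\subset H^1(k,W)$, by adjointness.

By inflation and restriction, the kernel of $\res$ on $H^1(k,W)$ has order $2$ and is generated by $a\otimes\varepsilon$. As $\res e\ne0$, the space $\res^{-1}\langle e\rangle$ has basis $e,\ a\otimes\varepsilon$. So
\[
\cor(\cL_{k'})=\{x\in e^\perp:\langle x,a\otimes\varepsilon\rangle=0\},
\]
which has index $2$ in $e^\perp$. Now use \eqref{eq:hilbert}.

(3) By the local Euler characteristic formula, the dimension is $3+\dim W(\Q_2)+\dim V(\Q_2)=4$. An element of order $3$ of $A_4$ fixes only the line $\langle\varepsilon\rangle$ in $W$, and hence nothing nonzero in $W/\langle\varepsilon\rangle$. This gives the injectivity. If $e$ were of the form $a\otimes\varepsilon$, its torsor would have a Galois orbit of size at most $2$. But $D$ is transitive on $\Omega$.
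\end{proof}

The next lemma computes $W$-parts over $\Q_2$. We write $\Nm$ and $\Tr$ for the norm and trace from $A_2$ to $B$.

\begin{lemma}\label{lem:formula}
Let $x=[\gamma,n]\in H^1(\Q_2,J[2])$ and $\nu=N_{A_2/U}(\gamma)$.
\begin{enumerate}
\item The class $\phi(x)$ becomes equal to $\nu$ in $U^\times/U^{\times2}$. It is represented by $\Tr_{U/\Q_2}(\nu)+2n$, provided that this number is nonzero.
\item Suppose that $\Nm(\gamma)=dw^2$ and $n=d^2N_{B/\Q_2}(w)$, with $d\in\Q_2^\times$ and $w\in B^\times$. Then $x_W=\bigl(d\,\phi(x)\bigr)\otimes\varepsilon$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) To a family $(\sqrt{\gamma_i})$ attach the products $r_\pm=\prod_{i\in\Omega_\pm}\sqrt{\gamma_i}$. Their squares are the two conjugates of $\nu$, and $r_+r_-=n$. Acting by $S\in\Ev(\Omega)$ multiplies both by $(-1)^{\phi(S)}$. The formation of $r_+$ commutes with $G_U$, and that of $r_++r_-$ commutes with $G_{\Q_2}$. Finally, $(r_++r_-)^2=\Tr_{U/\Q_2}(\nu)+2n$.

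(2) Let $\Omega_B$ be the set of the four embeddings of $B$. The restriction map $p\colon\Omega\to\Omega_B$ is bijective on $\Omega_+$ and on $\Omega_-$. For $S\in\Ev(\Omega)$, let $p_*S$ be the set of points with exactly one preimage in $S$. Define a $D$-equivariant map
\[
r\colon J[2]\to\Ev(\Omega_B),\qquad r(S)=p_*S+\phi(S)\,\Omega_B .
\]
It is surjective, as one sees on even subsets of $\Omega_+$, and $r(\varepsilon)=\Omega_B$.

We claim that $r(V)=0$. Let $i_+\in\Omega_+$ and $i_-\in\Omega_-$ have the same image in $\Omega_B$. They are the two fixed points of an element of order $3$ of $A_4$. The nonzero vectors of $J[2]$ fixed by this element are $\varepsilon$, $\{i_+,i_-\}$ and their sum. One of them lies in $V$, because $V$ has seven nonzero vectors. It must be the sum, by Lemma~\ref{lem:module}(1) and because $\varepsilon\in W$. This sum is killed by $r$, since $r(\{i_+,i_-\})=\Omega_B$. As $i_+$ varies we get four distinct nonzero vectors of $V$, and they span $V$. This proves the claim.

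So $r$ identifies $W$ with $\Ev(\Omega_B)$, and $x_W$ with $r(x)$. The class $p_*x$ is given by the pair $(\Nm\gamma,n)$, which by hypothesis is equivalent to $(d,d^2)$. Thus $p_*x=d\otimes\Omega_B$, and $r(x)=(d\,\phi(x))\otimes\Omega_B$.
\end{proof}

\section{The Selmer group over $\Q$}\label{sec:selmer}

Let $\cH\subset H^1(\Q,J[2])$ be the group of classes unramified outside $\{2,7,\infty\}$. For $x\in\cH$, the symbols $x_V$, $x_W$ and $\phi(x)$ will refer to the restriction of $x$ to $\Q_2$.

\subsection{The ambient space}
By Lemma~\ref{lem:decomp}(2) we have $J[2](\Q_7)=0$. Duality and the Euler characteristic formula then give $H^1(\Q_7,J[2])=0$. Also $H^1(\R,J[2])=0$, because complex conjugation exchanges $V$ and $W$. By (T2), the Selmer group $\Sel_2(J/\Q)$ therefore consists of the classes in $\cH$ whose restriction at $2$ lies in $\cL_{\Q_2}$.

\begin{lemma}\label{lem:H}
The map $\cH\to H^1(\Q_2,J[2])$ is injective, and its image is its own orthogonal complement. In particular $\dim\cH=4$.
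\end{lemma}
\begin{proof}
The statement about the image is global duality. The target has dimension $8$ by Proposition~\ref{prop:local}(3). It remains to show that a class $x\in\cH$ which is trivial at $2$ is zero.

Suppose that $x$ is nonzero on $G_M$. Then it maps $G_M$ onto the simple module $J[2]$. The field $F$ of (T1) is a subfield of $M$ of degree $21$, so $\Gal(M/F)$ has order $16$. Hence there is a nonzero $G_F$-invariant linear form on $J[2]$. Composing it with $x$ gives a nontrivial quadratic character of $G_F$. This character is trivial at all places above $2$, $7$ and $\infty$, and unramified elsewhere. That contradicts (T1).

So $x$ comes from $H^1(\Gamma,J[2])$, and its restriction to $D$ is zero. Since $D$ has odd index in $G$, its restriction to $G$ is zero. Since $J[2]^G=0$, we get $x=0$.
\end{proof}

\begin{lemma}\label{lem:isotropic}
Every $x\in\cH$ satisfies $\langle x_V,x_W\rangle=0$.
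\end{lemma}
\begin{proof}
Give the set $J[2]\times\F_2$ the group law
\[
(u,t)(u',t')=\bigl(u+u',\,t+t'+e_2(u_V,u'_W)\bigr).
\]
Let $\sigma\in G_\Q$ send $(u,t)$ to $(\sigma u,t)$ if $\sigma\in G_K$, and to $(\sigma u,t+Q(u))$ otherwise. This is an action by group automorphisms, because $Q$ is invariant and has polar form $e_2$. The action factors through $\rho$.

This central extension gives a boundary map $H^1(\Q,J[2])\to\mathrm{Br}(\Q)[2]$. The image of $x$ vanishes at $7$ and $\infty$, where $x$ is trivial. It vanishes at the primes not dividing $14$, where $x$ and $\rho$ are unramified. So it vanishes at $2$ too. Over $\Q_2\supset K$ it is the cup product of $x_V$ and $x_W$.
\end{proof}

\subsection{The two classes}
We need two facts about $B$. Since its different is $(2)$, the trace to $\Q_2$ maps $Y^m\cO_B$ onto $2^{1+\lfloor m/4\rfloor}\Z_2$. Since its residue field is $\F_2$, every $u\in1+4\cO_B$ can be written as
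\begin{equation}\label{eq:units}
u=d\,u_1^2,\qquad d\in\{1,5\},\quad u_1\in1+2\cO_B .
\end{equation}
By the first fact, $N_{B/\Q_2}(u_1)\equiv1\pmod4$.

\begin{proposition}\label{prop:classes}
\leavevmode
\begin{enumerate}
\item $\zeta_W=(-10)\otimes\varepsilon$.
\item $\xi_W=a\otimes\varepsilon$ for some $a\in\Z_2^\times$.
\item The restriction of $\xi$ to $\Q_3$ is nonzero.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) By Lemma~\ref{lem:A2}(2), $X/Y\equiv1+2\omega(1+Y)\pmod{Y^7}$. Hence
\[
\Nm(\pi)/Y^2=\Nm(X/Y)\equiv1-2(1+Y)\pmod{Y^7}.
\]
The equation $h(Y)=0$ gives $(1+Y^2)^2=3-2Y+4Y^2-2Y^3\equiv-1-2Y\pmod{Y^7}$. So
\[
\Nm(\pi)=(Y+Y^3)^2u,\qquad u\equiv1\pmod{Y^7}.
\]
We have $N_{B/\Q_2}(Y+Y^3)=h(0)\,h(\sqrt{-1})\,h(-\sqrt{-1})=-2$. By \eqref{eq:norms} it follows that $N_{B/\Q_2}(u)=49$.

Now $N_{B/\Q_2}(u)\equiv1+\Tr_{B/\Q_2}(u-1)\pmod8$, and an element of valuation exactly $7$ has trace congruent to $4$ modulo $8$. Therefore $u\in1+4\cO_B$. By \eqref{eq:units}, $\Nm(\pi)=dw^2$ with $d\in\{1,5\}$ and $w=(Y+Y^3)u_1$. The number $d^2N_{B/\Q_2}(w)$ is a square root of $196$ congruent to $-2$ modulo $8$. So it equals $14$, and Lemma~\ref{lem:formula}(2) applies to $\zeta$.

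By Lemmas~\ref{lem:formula}(1) and~\ref{lem:A2}(1), $\phi(\zeta)$ is represented by a number congruent to $2+28\equiv-2\pmod{16}$. So $\phi(\zeta)=-2$ and $\zeta_W=(-2d)\otimes\varepsilon$. Lemma~\ref{lem:isotropic} and \eqref{eq:hilbert} give $(-2,-2d)_2=1$. Since $(-2,-2)_2=-1$, we must have $d=5$.

(2) We have $\epsilon_-=1+\pi$ and $\epsilon_+=\epsilon_-+s\equiv1-\omega-\pi\pmod4$. Using $\omega^2\pi=X$, we find
\[
\Nm(\epsilon_-)=1+\Tr\pi+\Nm\pi,\qquad\Nm(\epsilon_+)\equiv3-\Tr\pi+\Tr X+\Nm\pi\pmod4 .
\]
By Lemma~\ref{lem:A2}(2), $\Tr X\equiv-2Y^2$ and $2\Nm\pi\equiv2Y^2$ modulo $4$. So $\Nm(\epsilon_+)\equiv-\Nm(\epsilon_-)\pmod4$.

By \eqref{eq:units}, $\Nm(\epsilon_+\epsilon_-)=-dw^2$ with $d\in\{1,5\}$ and $w=\Nm(\epsilon_-)u_1$. The number $d^2N_{B/\Q_2}(w)$ equals $\pm343$ and is congruent to $343$ modulo $4$, so it equals $343$. Lemma~\ref{lem:formula}(2) gives $\xi_W=(-d\,\phi(\xi))\otimes\varepsilon$. Finally $\phi(\xi)$ has even valuation, because it becomes the class of a unit in the unramified field $U$.

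(3) We have $\epsilon_+\epsilon_-=(s^4+13s^2+49)/4\equiv(s^2-1)^2\pmod3$. So $\epsilon_+\epsilon_-=w^2$ in $A\otimes\Q_3$, where
\[
N(w)\equiv f(1)f(-1)=37\cdot245\equiv-1\pmod3 .
\]
Hence $N(w)=-343$, and $\xi=[1,-1]$ over $\Q_3$. This is the torsor of odd subsets of $\Omega$ modulo complements. An odd subset and its complement have different sizes, so a fixed point would give an odd subset stable under Frobenius. There is none, since Frobenius acts as an $8$-cycle by Lemma~\ref{lem:decomp}(3).
\end{proof}

\subsection{The rank}
Put $\cH_0=\{x\in\cH:x_W=0\}$.

\begin{theorem}\label{thm:selmer}
\leavevmode
\begin{enumerate}
\item $J(\Q)\cong\Z^3$ and $\Sha(J/\Q)[2]=0$.
\item $J(\Q)/2J(\Q)=\Sel_2(J/\Q)=\cH_0\oplus\langle c\rangle$, and $\xi\in\cH_0$.
\item The map $\phi$ is an isomorphism from $\cH_0$ onto $\{1,3,-2,10\}\subset\Q_2^\times/\Q_2^{\times2}$.
\end{enumerate}
\end{theorem}
\begin{proof}
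(1) By Propositions~\ref{prop:classes}(1) and~\ref{prop:local}(3), we have $\zeta_W\notin\langle e\rangle$. So $\zeta$ is not a Selmer class, by Proposition~\ref{prop:local}(1). Lemma~\ref{lem:H} now gives $\dim\Sel_2(J/\Q)\le3$. The assertion follows from (T2) and Lemma~\ref{lem:torsion}.

(2) If $x\in\cH_0$, then $\langle x_V,e\rangle=\langle x,c\rangle=0$ by Lemma~\ref{lem:H}, so $x$ is a Selmer class. The $W$-part of a Selmer class is $0$ or $e=c_W$. So $\Sel_2(J/\Q)=\cH_0\oplus\langle c\rangle$, and $\cH=\cH_0\oplus\langle c,\zeta\rangle$. It follows that $\xi_W$ lies in the span of $e$ and $(-10)\otimes\varepsilon$. By Propositions~\ref{prop:classes}(2) and~\ref{prop:local}(3), this forces $\xi_W=0$.

(3) Let $x\in\cH_0$. If $\phi(x)=1$, then $x_V$ is orthogonal to $e$ and to every $a\otimes\varepsilon$. So $x_V=0$ by Proposition~\ref{prop:local}(3), and $x=0$ by Lemma~\ref{lem:H}. Thus $\phi$ is injective on $\cH_0$, which has four elements. The relation $\langle x,\zeta\rangle=0$ says that $(\phi(x),-10)_2=1$. The four square classes with this property are $1,3,-2,10$.
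\end{proof}

\section{Climbing a tower}\label{sec:tower}

\subsection{One quadratic step}
Let $L'/L$ be a quadratic extension of number fields. For a place $v$ of $L$, write $\cL_v$ for the Kummer image. Let $\cN_v\subset\cL_v$ be the image of the norms from $J(L'\otimes_LL_v)$. Then $\cL_v/\cN_v$ is the cokernel of the local norm map. It is trivial if $v$ splits, and also if $v$ is an unramified place of good reduction \cite{Mazur}.

\begin{proposition}\label{prop:step}
Suppose that $J(L')$ is torsion-free, that $\Sha(J/L)[2]=0$, and that
\[
\beta\colon J(L)/2J(L)\longrightarrow\bigoplus_v\cL_v/\cN_v
\]
is bijective. Then $J(L')=J(L)$ and $\Sha(J/L')[2]=0$.
\end{proposition}
\begin{proof}
Let $y\in\Sel_2(J/L')$. Then $\cor(y)$ lies in $\Sel_2(J/L)=J(L)/2J(L)$, and it lies in $\cN_v$ at every place. Since $\beta$ is injective, $\cor(y)=0$. The exact sequence
\[
0\to J[2]\to\mathrm{Ind}_{G_{L'}}^{G_L}J[2]\to J[2]\to0
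\]
shows that $y=\res(x)$ for some $x\in H^1(L,J[2])$.

By adjointness, $x_v$ is orthogonal to $\cN_v$ for every $v$. So $\sum_v\langle x_v,\,\cdot\,\rangle$ is a linear form on $\bigoplus_v\cL_v/\cN_v$. By reciprocity it vanishes on the image of $\beta$, which is everything. Hence $x_v\in\cL_v^\perp=\cL_v$ for all $v$, and so $x\in\Sel_2(J/L)$.

We have shown that $J(L)$ maps onto $\Sel_2(J/L')$. Therefore $\Sha(J/L')[2]=0$ and $J(L')=J(L)+2J(L')$. In particular $J(L)$ has finite index in $J(L')$. For $P\in J(L')$ and $\sigma\in\Gal(L'/L)$, the point $\sigma P-P$ is then torsion, hence zero.
\end{proof}

\subsection{The auxiliary prime}
Let $q\nmid14$ be a prime such that $\rho(\Frob_q)$ has order $6$ or $8$. Its cycle type on $\Omega$ is $(6,1,1)$ or $(8)$. In each case it fixes exactly one nonzero vector of $\Ev(\Omega)/\langle\Omega\rangle$: the class of the two fixed points, or of alternate points of the cycle. So $J(\F_q)/2J(\F_q)$ has order $2$, and reduction gives a linear form
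\[
\lambda_q\colon J(\Q)/2J(\Q)\to\F_2 .
\]
Its kernel consists of the classes that are trivial over $\Q_q$.

\begin{definition}\label{def:usable}
Such a prime $q$ is \emph{usable} if $\lambda_q$ is nonzero on $\cH_0$. In that case let $\eta_q$ be the unique nonzero element of $\cH_0\cap\ker\lambda_q$, and put $\kappa_q=\phi(\eta_q)\in\{3,-2,10\}$. We define $\cQ$ to be the set of usable primes with $\kappa_q=10$.
\end{definition}

\begin{theorem}\label{thm:tower}
Let $q$ be usable. Let $(L_n)$ be a tower that satisfies (i) and (ii) of Definition~\ref{def:adm}, and $(\kappa_q,\Delta_n)_2=-1$ for all $n\ge1$. Then $J(L_n)=J(\Q)$ and $\Sha(J/L_n)[2]=0$ for all $n$.
\end{theorem}
\begin{proof}
We prove by induction the two assertions, together with two more: $L_n$ has a single prime above $2$, and $q$ is totally ramified in $L_n$. The case $n=0$ is Theorem~\ref{thm:selmer}.

Assume all four for $L=L_n$, and write $L'=L_{n+1}=L(\sqrt a)$. Computing the trace form shows that $\Delta_{n+1}\equiv N_{L/\Q}(a)$ modulo squares. We determine $\cL_v/\cN_v$ at every place.
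\begin{itemize}
\item \emph{Above $2$.} Let $k$ be the completion of $L$. For $m\in\Q_2^\times$ we have
\[
(m,a)_k=(m,N_{k/\Q_2}a)_2=(m,\Delta_{n+1})_2 .
\]
Taking $m=\kappa_q$ shows that $a$ is not a square in $k$. So $L'$ has a single prime above $2$, and Proposition~\ref{prop:local}(2) describes the cokernel.
\item \emph{Above $q$.} The valuation of $a$ is $v_q(N_{L/\Q}a)$, which is odd. So $q$ is totally ramified in $L'$. The kernels of reduction are $2$-divisible, and the norm acts on $J(\F_q)$ as multiplication by $2$. So the cokernel is $J(\F_q)/2J(\F_q)$.
\item \emph{Above $7$ or a prime of $\Sigma$.} The field $L_v$ has $2$-power degree over $\Q_7$ or $\Q_\ell$, so $\rho(G_{L_v})$ still contains an element of order $7$. Hence $J(L_v)[2]=0$, and $\cL_v=0$.
\item \emph{Elsewhere.} At an infinite place $H^1(L_v,J[2])=0$. The remaining finite places are unramified in $L'$ and of good reduction.
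\end{itemize}
So $\beta$ is the map
\[
J(\Q)/2J(\Q)\to\langle e\rangle\times\{\pm1\}\times\F_2,\qquad x\mapsto\bigl(x_W,\ (\phi(x),\Delta_{n+1})_2,\ \lambda_q(x)\bigr).
\]
Both groups have order $8$. If the first and third components of $\beta(x)$ vanish, then $x\in\{0,\eta_q\}$. The second component of $\beta(\eta_q)$ is $(\kappa_q,\Delta_{n+1})_2=-1$. So $\beta$ is bijective. Lemma~\ref{lem:torsion} and Proposition~\ref{prop:step} complete the induction.
\end{proof}

\begin{proposition}\label{prop:three}
The prime $3$ belongs to $\cQ$.
\end{proposition}
\begin{proof}
Its Frobenius has order $8$. We have $\xi\in\cH_0$ by Theorem~\ref{thm:selmer}(2), and $\lambda_3(\xi)\ne0$ by Proposition~\ref{prop:classes}(3). So $3$ is usable.

At the point $(2y-1,y,1)$, the quartic \eqref{eq:C} takes the value
\[
2y(y-1)(28y^2-20y+7).
\]
The last factor has discriminant $-6\cdot8^2$. So $C$ has a non-rational point over $\Q(\sqrt{-6})$, and $J(\Q(\sqrt{-6}))\ne J(\Q)$. Applying Theorem~\ref{thm:tower} to the tower $\Q\subset\Q(\sqrt{-6})$ shows that $(\kappa_3,-6)_2=1$. Since $(3,-6)_2=(-2,-6)_2=-1$, we conclude that $\kappa_3=10$.
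\end{proof}

\begin{proposition}\label{prop:density}
The set $\cQ$ has density $5/48$.
\end{proposition}
\begin{proof}
Let $x_1,x_2$ be cocycles representing a basis of $\cH_0$. We claim that the homomorphism
\[
(x_1,x_2,\rho)\colon G_\Q\to J[2]^2\rtimes\Gamma
\]
is surjective. Otherwise the image of $G_M$ is a proper submodule of $J[2]^2$. Since $J[2]$ is simple with endomorphism ring $\F_2$, some nonzero $x\in\cH_0$ then vanishes on $G_M$. So $\phi(x)$ is a quadratic character of $D\cong S_4$, and it is trivial or corresponds to $U=\Q_2(\sqrt5)$. This contradicts Theorem~\ref{thm:selmer}(3).

The group $\Gamma$ has $56$ elements of order $6$ and $84$ of order $8$, out of $336$. For a prime $q$ with such a Frobenius, $\lambda_q(x_i)$ is the image of $x_i(\Frob_q)$ in $J[2]/(\Frob_q-1)J[2]\cong\F_2$. By Chebotarev's theorem, each of the four linear forms on $\cH_0$ equals $\lambda_q|_{\cH_0}$ for a set of primes of density $\frac14\cdot\frac{140}{336}=\frac5{48}$. Exactly one of these forms has kernel $\phi^{-1}\{1,10\}$.
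\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of the Main Theorem]
Theorem~\ref{thm:selmer}(1) gives $J(\Q)\cong\Z^3$ and $\Sha(J/\Q)[2]=0$. So the hypothesis of (T3) holds, and $C(\Q)=\mathcal P$. This proves (1).

By Propositions~\ref{prop:three} and~\ref{prop:density}, the set $\cQ$ contains $3$ and has density $5/48$. For $q\in\cQ$ we have $\kappa_q=10$, so Theorem~\ref{thm:tower} applies to every $q$-admissible tower. It gives $J(L)=J(\Q)$ and $\Sha(J/L_n)[2]=0$ for all $n$. The map $P\mapsto[P-b]$, with $b=[0:0:1]$, embeds $C$ in $J$ over $\Q$. Hence $C(L)=C(\Q)=\mathcal P$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:radical}]
Put $L_n=\Q(d^{1/2^n})$. Since $v_q(d)$ is odd, $L_n$ has degree $2^n$. It is unramified at the primes not dividing $2d$. Modulo squares,
\[
\Delta_{n+1}\equiv N_{L_n/\Q}(d^{1/2^n})=\pm d .
\]
As $(10,-1)_2=1$, the tower is $q$-admissible. For the examples, note that $(10,2)_2=-1$, and that an odd integer $m$ satisfies $(10,m)_2=-1$ exactly when $m\equiv\pm3\pmod8$.
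\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fermat}]
This statement is deduced from $C(\Q)=\mathcal P$ in \cite[Corollary~1.2]{Tho}, following \cite[Theorem~3.5]{FL}.
\end{proof}

\section{Remarks}\label{sec:remarks}

\subsection{Fields with new points}\label{subsec:sharp}
At the points $(2-y,y,1)$ and $(y,y,1)$, the quartic \eqref{eq:C} takes the values
\[
-y(y-1)(4y^2-23y-5)\qquad\text{and}\qquad 7y(y-1)(2y^2+y+1).
\]
So $C$ has non-rational points over $\Q(\sqrt{609})$ and $\Q(\sqrt{-7})$, as well as over $\Q(\sqrt{-6})$. The field $\Q(\sqrt{609})$, where $609=3\cdot7\cdot29$, satisfies (i) and (ii) with $q=3$. It fails (iii) because $609\equiv1\pmod8$.

\subsection{What is not proved}
We do not determine $C(\Q(\sqrt{-7}))$, nor the set of all quadratic points of $C$. The method also does not reach the cyclotomic $\Z_2$-extension of $\Q$. At its first step the local norm cokernels have total dimension $2$, so the map $\beta$ of Proposition~\ref{prop:step} is not injective. Finally, the equality $C(\Q)=\mathcal P$ still rests on the $p$-adic computation behind (T3). The equalities $J(L)=J(\Q)$ and $C(L)=C(\Q)$ do not depend on that computation.

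\end{document}
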